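\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,hyperref}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\def\AD{{\mathbb A}}
\def\ga{{\mathbf G}_a}
\def\N{{\mathbf N}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sF{{\mathscr F}}
\def\sI{{\mathscr I}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\bA{{\mathbf A}}
\def\bn{{\mathbf n}}
\def\fo{{\mathfrak o}}
\def\dd{\,\mathrm d}
\def\mm{{\mathrm m}}
\def\Zeta{{\mathrm Z}}
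\let\eps\varepsilon
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant
\let\emptyset\varnothing
\def\abs#1{\lvert{#1}\rvert}
\def\norm#1{\lVert{#1}\rVert}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Integral points for arbitrary heights]{Integral points for arbitrary heights\\ on partial equivariant compactifications\\ of unipotent homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove asymptotic expansions with power-saving error terms for integral points of bounded height, relative to any big line bundle, on partial equivariant compactifications of vector groups and of all homogeneous spaces of unipotent groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about integral points on a projective variety~$X$, defined over a number field~$F$, on which a unipotent group~$G$ acts with a dense orbit~$Y$. We are given an invariant open subset $U=X\setminus D$, a finite set of places~$S$ containing the archimedean ones, and the height~$H$ of a big line bundle~$L$. We estimate the number~$N(B)$ of $S$-integral points of~$U$ which lie in~$Y$ and have height at most~$B$.

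The case where $Y=G$ is a vector group was taken up by Chambert-Loir and Tschinkel. For rational points, they obtained an expansion with a power saving for every~$L$~\cite{CLT02}. For integral points, the main theorem of~\cite{CLT12} gives
\[ N(B)=c\,B(\log B)^{b-1}\big(1+\mathrm O(1/\log B)\big) \]
for the single line bundle $L=-(K_X+D)$. The extension to Campana points by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado~\cite{PSTV} is likewise restricted to the log-anticanonical height as soon as an integrality condition is imposed; see also~\cite{Xiao} for the Heisenberg group. Rational points on compactifications of unipotent groups were counted by Shalika and Tschinkel~\cite{ST} when the action extends on both sides. Takloo-Bighash, Tanimoto and Tschinkel~\cite{TTT} have just found the leading term for one-sided actions and all big~$L$; they leave integral points aside. Two neighboring results are the leading term for integral points on toric varieties, due to Santens~\cite{San}, and Essouabri's work~\cite{Ess} on Dirichlet series of polynomials, which is close to the case $U=\ga^n$, $F=\Q$.

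We treat all $G$, $Y$, $U$, $S$ and~$L$. The metrics need only be H\"older continuous, so that the usual Weil heights are allowed. If $S$ consists of the archimedean places, Theorem~\ref{theo.main} states that
\[ N(B)=B^aP(\log B)+\mathrm O(B^{a-\delta}),\qquad \delta>0, \]
where $P$ is a polynomial of degree~$b-1$. The exponents $a$ and~$b$ are read off from the boundary of~$X$, and the leading coefficient of~$P$ is a positive sum of Tamagawa volumes. For arbitrary~$S$ and a smooth cutoff~$\Psi$, we prove
\[ \sum_y\Psi\Big(\frac{H(y)}B\Big)=B^a\sum_{j<b}c_j(\log B)\,(\log B)^j+\mathrm O(B^{a-\delta}), \]
where $c_j$ is the sum of a constant and of one periodic function for each prime number below~$S$. The theorem also contains the estimate of~\cite{CLT12}.

Three features of this result are specific to integral points. They already occur for vector groups and are illustrated in Section~\ref{sec.ex}.
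\begin{itemize}
\item The leading coefficient has to be computed on a blow-up of~$X$ which subdivides the Clemens complex. Infinitely many hypersurfaces may each carry a positive proportion of the points, although $K_X+D+aL$ is rigid.
\item The periodic terms cannot be omitted. They may even prevent the ratio of $N(B)$ to $B^a(\log B)^{b-1}$ from converging.
\item There is no lower bound for~$\delta$ in terms of the dimension and of the coefficients of $K_X$ and~$L$, even for the log-anticanonical height.
\end{itemize}
For vector groups, smooth metrics and archimedean~$S$, Theorem~\ref{theo.vector} gives an explicit saving in the smoothed count. It depends on the order of contact~$k$ between hyperplanes and boundary strata, and it is attained for every $k\geq3$. Outside this case, and for the unsmoothed count, we do not compute~$\delta$.

\bigskip

The proof begins by counting points in boxes, where the height relative to each boundary component has a prescribed size. Translating a box by $G(\AD_F)$ turns its count into a Lipschitz function on a compact nilmanifold, so it is enough to integrate this function against test functions. The boxes come from Peyre~\cite{Pey}, and the unfolding goes back to~\cite{DRS}. Both are used for rational points in~\cite{TTT}, together with fibrations by subgroups and averages over transverse contacts with the boundary, which also appear below.

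Our main step is to write the measure on a box as an average of adelic polynomial orbits, which move the point at the places of~$S$ and at all its transverse contacts simultaneously. By the theorem of Green and Tao~\cite{GT}, such an orbit equidistributes in a fiber at a polynomial rate, unless a small additive character is almost constant on it. On a suitable model of~$X$, the pole of this character makes the second alternative rare. We pass from boxes to the height zeta function by finding a gap between the large and the small sides of a box, as in the hyperbola method of Blomer and Br\"udern~\cite{BB}.

\section{Polynomial orbits}

\subsection{Adelic nilmanifolds}

Let $F$ be a number field, $\AD_F$ its ring of adeles and $F_\infty=F\otimes\R$. Each completion~$F_v$ carries its modulus~$\abs\cdot_v$ and its self-dual measure. For finite~$v$, we write $\fo_v$, $\varpi_v$, $k_v$ and~$q_v$ for the ring of integers, a uniformizer, the residue field and its order. Fix a $\Z$-basis of~$\fo_F$. Let $\sF\subset\AD_F$ be the product of~$\prod\fo_v$ and of the parallelepiped which this basis spans in~$F_\infty$. It is a fundamental domain for~$F$, of volume~$1$.

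Let $M$ be a unipotent $F$-group with Lie algebra~$\mathfrak m$. The space $[M]=M(\AD_F)/M(F)$ is compact of volume~$1$, and $M(F)$ is dense in the group of finite adelic points. The norm $\norm\phi_{C^1}$ of a function on~$[M]$ is defined by means of left translations by~$M(F_\infty)$. A \emph{polynomial map of degree~$\leq d$} is a map $P\colon\AD_F^r\to M(\AD_F)$ such that $\log P$ is a polynomial of degree~$\leq d$ with coefficients in $\mathfrak m\otimes_F\AD_F$.

We use the terminology of~\cite{GT}. The following is Theorem~8.6 of that paper, in the case of equal sides, which is proved in its erratum.

\begin{theo}[Green--Tao]\label{theo.GT}
Let $0<\delta<1/2$. Let $\mathscr G/\Gamma$ be a nilmanifold with a filtration and an adapted $1/\delta$-rational Mal'cev basis, and let $g\colon\Z^r\to\mathscr G$ be a polynomial sequence for this filtration. Suppose that, for some Lipschitz function~$\phi$, the mean of $\phi(g(\bn)\Gamma)$ over $\{1,\dots,N\}^r$ differs from $\int\phi$ by more than $\delta\norm\phi_{\mathrm{Lip}}$. Then there is a continuous homomorphism $\eta\neq0$ from $\mathscr G$ to~$\R$, with $\eta(\Gamma)\subset\Z$ and with coordinates $\mathrm O(\delta^{-C})$, such that for all $\mathbf j\neq0$ the coefficient of $\binom{\bn}{\mathbf j}$ in $\eta\circ g$ is within $\mathrm O(\delta^{-C}N^{-\abs{\mathbf j}})$ of an integer. The constants depend only on~$r$, on $\dim\mathscr G$ and on the degree of the filtration.
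\end{theo}

Choose a $\Q$-basis of~$\mathfrak m$ compatible with the lower central series $(\mathfrak m^{(j)})_{j\geq1}$, and let $\mathfrak l$ be the lattice it spans. We multiply the basis by an integer which clears the denominators of the Baker--Campbell--Hausdorff formula. Then $\Gamma_q=\exp(q\mathfrak l)$ is a group for every integer $q\geq1$, and $q$ times our basis is an $\mathrm O(q)$-rational Mal'cev basis for it. Let $K_q$ be the closure of~$\Gamma_q$ in the finite adelic points. A function~$\phi$ on~$[M]$ has \emph{level~$q$} if it is left invariant under~$K_q$. It is then a function on $M(F_\infty)/\Gamma_q$, with Lipschitz norm $\mathrm O(q\norm\phi_{C^1})$.

\begin{prop}\label{prop.GT}
Fix $r$, $d$ and a lattice $\Lambda\subset\Hom(M,\ga)$. There is a constant~$C$ with the following property. Let $\Pi\geq2$, let $\phi$ have level and $C^1$-norm at most~$\Pi$, and let $P$ be a polynomial map of degree~$\leq d$ such that
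\[ \Big\lvert\int_{\sF^r}\phi(P(w))\dd w-\int_{[M]}\phi\Big\rvert>\Pi^{-1}. \]
Then there is $\chi\in\Lambda$, with $0<\norm\chi\leq\Pi^C$, such that the nonconstant coefficients of $\chi\circ P$ are integral at all finite places and at most~$\Pi^C$ at all archimedean places.
\end{prop}

\begin{proof}
Using the basis of~$\fo_F$, view~$P$ as a polynomial over~$\AD_\Q$ in $r'=r[F:\Q]$ variables, with components $P_\infty$ and~$P_{\mathrm f}$. Consider the filtration given by $\mathfrak m_0=\mathfrak m$ and $\mathfrak m_j=\mathfrak m^{(\lceil j/d\rceil)}$. The polynomials whose coefficients of degree~$j$ lie in~$\mathfrak m_j$ form the Lie algebra of a unipotent $\Q$-group, and $P$ is an adelic point of this group. By strong approximation, $P_{\mathrm f}=k\gamma$, where $\gamma$ is rational and $k$ maps $\hat\Z^{r'}$ into~$K_q$, $q$ being the level of~$\phi$. Hence
\[ \phi\big(P_\infty(\bn/N),P_{\mathrm f}(\bn)\big)=\phi(g_N(\bn)\Gamma_q),\qquad g_N(\bn)=P_\infty(\bn/N)\gamma(\bn)^{-1}. \]
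As $N\to\infty$, the mean of the left side over $\{1,\dots,N\}^{r'}$ tends to $\int_{\sF^r}\phi\circ P$. Thus Theorem~\ref{theo.GT} applies to~$g_N$ for all large~$N$, with $\delta=\Pi^{-C}$, and one homomorphism~$\eta$ occurs for infinitely many~$N$.

Let $x_{\mathbf j}$ and~$y_{\mathbf j}$ be the coefficients of the monomial~$\bn^{\mathbf j}$ in $\eta\circ P_\infty$ and $\eta\circ\gamma$. After multiplying~$\eta$ by a fixed integer, $x_{\mathbf j}N^{-\abs{\mathbf j}}-y_{\mathbf j}$ is within $\Pi^CN^{-\abs{\mathbf j}}$ of an integer for $\mathbf j\neq0$. Letting $N\to\infty$, we find first $y_{\mathbf j}\in\Z$, and then $\abs{x_{\mathbf j}}\leq\Pi^C$. Since $\eta\circ k$ maps $\hat\Z^{r'}$ to~$\hat\Z$, the nonconstant coefficients of $\eta\circ P_{\mathrm f}$ have bounded denominators.

Finally, $\eta=\Tr_{F/\Q}\circ\chi$ for some $\chi\in\Hom(M,\ga)$. The $\Q$-linear map $p\mapsto\Tr\circ p$ is injective on $F$-polynomials of degree~$\leq d$ without constant term: over~$\bar\Q$, it gives the sum of the conjugates of~$p$, in disjoint sets of variables. Applying a fixed left inverse, and multiplying~$\chi$ by a fixed multiple of~$q$, we obtain the result.
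\end{proof}

A similar passage to the limit, at the real place only, appears in~\cite{Xing}.

\subsection{Two local lemmas}

\begin{lemm}\label{lemm.polar}
For each~$e$ there is~$d$ such that the following holds for almost all~$v$. If $\mu\in M(\fo_v(\!(t)\!))$ and $\log\mu$ has a pole of order~$\leq e$, then $\mu=k(t)P(1/t)$, where $k\in M(\fo_v[\![t]\!])$ and $P$ is a polynomial of degree~$\leq d$ over~$\fo_v$.
\end{lemm}

\begin{proof}
Suppose that $\log\mu$ has coefficients in~$\mathfrak m^{(j)}$, and let $\xi_+$ and~$\xi_-$ be its regular and polar parts. The logarithm of $\exp(-\xi_+)\mu\exp(-\xi_-)$ has coefficients in~$\mathfrak m^{(j+1)}$ and a pole of bounded order. We conclude by descending induction on~$j$.
\end{proof}

By a \emph{polydisc} in a smooth affine variety over~$F_v$, we mean a closed coordinate polydisc on which the regular functions are given by power series converging on a larger polydisc.

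\begin{lemm}\label{lemm.sublevel}
Let $Z$ be a smooth irreducible affine $F$-variety, $\Omega\subset Z(F_v)$ a polydisc, and $\Lambda\subset\sO(Z)$ a finitely generated subgroup. There are $c,C>0$ such that, for all nonzero $f\in\Lambda$ and all $\eta>0$,
\[ \operatorname{vol}\{x\in\Omega\,;\,\abs{f(x)}_v\leq\eta\}\ll\norm f^C\eta^c. \]
\end{lemm}

\begin{proof}
Let $F'$ be the field of constants of~$Z$. Evaluation on~$\Omega$ embeds it in~$F_v$, and every nonempty open subset of~$\Omega$ is Zariski dense in $Z\otimes_{F'}F_v$. So a basis $(f_j)$ of the $F'$-span of~$\Lambda$ remains independent over~$F_v$ on any such subset. Write $f=\sum x_jf_j$. The $x_j\in F'$ have bounded denominators and their conjugates are $\mathrm O(\norm f)$, hence $\max\abs{x_j}_v\gg\norm f^{-C}$ by the product formula.

It remains to prove a bound $\mathrm O(\eta^c)$ when $(x_j)$ is any $F_v$-vector of norm~$1$. By compactness, we may work locally in $(x_j)$ and in~$x$. After a linear change of coordinates, the Weierstrass preparation theorem writes $\sum x_jf_j(x)$ as a unit times a monic polynomial in one coordinate of~$x$. For a monic polynomial of degree~$d\geq1$, the sublevel set has measure $\mathrm O(\eta^{1/d})$.
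\end{proof}

\section{Compactifications of unipotent homogeneous spaces}

\subsection{Setup and notation}

\subsubsection{Algebraic geometry}
Let $G$ be a unipotent $F$-group and $Y=G/G_0$ a homogeneous space of dimension $n\geq1$. As a variety, $Y$ is an affine space. Let $X$ be a smooth projective $G$-variety containing~$Y$ as a dense orbit. We assume that the $F$-irreducible components $D_\alpha$, $\alpha\in\sA$, of $X\setminus Y$ are smooth and meet transversally. Let $F_\alpha$ be the field of constants of~$D_\alpha$. The \emph{strata} are the components of the intersections $D_A=\bigcap_{\alpha\in A}D_\alpha$, for $A\neq\emptyset$; we put $D_\emptyset=X$. Fix a subset $\sA_D\subset\sA$, and let
\[ D=\sum_{\alpha\in\sA_D}D_\alpha,\qquad U=X\setminus D,\qquad \sB=\sA\setminus\sA_D. \]
Let $\omega$ be an invariant gauge form on~$Y$. For $0\neq f\in\sO(Y)$, write
\[ \operatorname{div}(\omega)=-\sum\rho_\alpha D_\alpha,\qquad \operatorname{div}(f)=E(f)-\sum d_\alpha(f)D_\alpha, \]
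where $E(f)$ is the closure of the divisor of~$f$ on~$Y$. The next lemma is well known when $Y=G$; see~\cite{HT,TTT}.

\begin{lemm}
One has $d_\alpha(f)\geq0$ and $\rho_\alpha\geq2$. The~$D_\alpha$ form a basis of~$\Pic(X)$ and generate the effective cone.
\end{lemm}

\begin{proof}
The translates of~$f$ have the same order along~$D_\alpha$, and their span contains the constants because $G$ is unipotent. Hence $d_\alpha(f)\geq0$. As $Y$ is an affine space, the assertions on~$\Pic(X)$ follow.

The vector fields of $\operatorname{Lie}(G)$ are tangent to~$D_\alpha$. They do not generate the logarithmic tangent space at a general point of~$D_\alpha$, since the stabilizer of this point acts trivially on the normal line. Choose $n$ of them such that $f=\omega(\xi_1,\dots,\xi_n)\neq0$. Then $-d_\alpha(f)\geq2-\rho_\alpha$.
\end{proof}

\subsubsection{Heights and integral points}\label{sss.heights}
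Let $L=\sum\lambda_\alpha D_\alpha$ be big, so that all $\lambda_\alpha>0$. Give it an adelic metric which is locally constant at the finite places and H\"older continuous at the others. Let $H_v$ be the inverse of the norm of its canonical section, and $H=\prod H_v$ the height on~$Y(\AD_F)$.

For $v\notin S$, let $\mathfrak u_v$ be a nonempty compact open subset of~$U(F_v)$, equal to $\mathscr U(\fo_v)$ for almost all~$v$, where $\mathscr U$ is a model of~$U$. Put $\mathfrak u_v=X(F_v)$ for $v\in S$. Let $\mathbf 1_v$ be the characteristic function of~$\mathfrak u_v$, and $\mathbf 1=\prod\mathbf 1_v$. For $g\in G(\AD_F)$, set
\[ N(B)=\sum_{\substack{y\in Y(F)\\H(y)\leq B}}\mathbf 1(y),\qquad \Zeta(s;g)=\sum_{y\in Y(F)}\mathbf 1(gy)H(gy)^{-s}. \]
The height zeta function is $\Zeta(s)=\Zeta(s;1)$.

These data pull back under equivariant resolution of singularities. Our hypotheses therefore cover any projective $G$-variety with dense orbit~$Y$, and any nonempty invariant open subset~$U$.

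\subsubsection{Exponents}
Put $\sigma_\alpha=\rho_\alpha$ for $\alpha\in\sB$, and $\sigma_\alpha=\rho_\alpha-1$ for $\alpha\in\sA_D$. Call~$\alpha$ \emph{visible} if $\alpha\in\sB$ or if $D_\alpha(F_v)\neq\emptyset$ for some $v\in S$. Visible indices exist, since $Y(F_v)$ is not compact. Let
\[ a=\max_{\alpha\text{ visible}}\sigma_\alpha/\lambda_\alpha>0, \]
and call a visible index \emph{critical} if it attains this maximum. Let $\sA_0$ be the set of critical elements of~$\sB$, and $b_0=\#\sA_0$. For $v\in S$, consider the sets~$A$ of critical elements of~$\sA_D$ such that $D_A(F_v)\neq\emptyset$. They form a subcomplex of the analytic Clemens complex of~\cite{CLT10}. Let $b_v\geq0$ be their largest cardinality, and $\mathscr C_v$ the collection of those of cardinality~$b_v$. We put
\[ b=b_0+\sum_{v\in S}b_v\geq1,\qquad b_p=\sum_{v\in S,\ v\mid p}b_v\quad\text{for $p$ prime.} \]

\subsubsection{Fibrations}
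For $A\subset\sA$, let $X^A=X\setminus\bigcup_{\alpha\notin A}D_\alpha$. Let $M_A$ be the smallest $F$-subgroup $M\supset G_0$ such that the projection $Y\to G/M$ extends to~$X^A$. It exists because orbits of unipotent groups in affine varieties are closed, so that $G/(M\cap M')$ is closed in $G/M\times G/M'$.

For any subgroup $M\supset G_0$, choose a basis $(\xi_j)$ of $\operatorname{Lie}(G)$ whose final segments span subalgebras, including those of $M$ and~$G_0$. The map $(x_j)\mapsto\prod\exp(x_j\xi_j)$ is an isomorphism from an affine space to~$G$. The first~$n$ of the~$x_j$ are coordinates on~$Y$, and the first $n'=\dim G/M$ are coordinates on~$G/M$. Thus $y=\varsigma(y)\mu(y)G_0$, where
\[ \varsigma(y)=\prod_{j\leq n'}\exp(x_j\xi_j),\qquad \mu(y)=\prod_{n'<j\leq n}\exp(x_j\xi_j)\in M. \]
If $\chi\in\Hom(M,\ga)$ is trivial on~$G_0$, we put $f_\chi=\chi\circ\mu\in\sO(Y)$.

\begin{lemm}\label{lemm.pole}
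If $M=M_A$ and $\chi\neq0$, then $d_\alpha(f_\chi)>0$ for some $\alpha\in A$.
\end{lemm}

\begin{proof}
The functions $x_1,\dots,x_{n'},f_\chi$ are coordinates on $G/\ker\chi$. If they were all regular on~$X^A$, then $M$ would not be minimal.
\end{proof}

\subsubsection{Adapted models}
The polynomial automorphism $(x_j)\mapsto\log\prod\exp(x_j\xi_j)$ has degree at most $\dim G$. The degree of its inverse is therefore at most $(\dim G)^{\dim G-1}$~\cite{BCW}. As $f_\chi$ is linear in the~$x_j$, there is one finite-dimensional subspace $V\subset\sO(Y)$ containing the~$f_\chi$ for all $M$ and~$\chi$. If $Y=G$ is a vector group, we take for~$V$ the space of linear forms. We say that $X$ is \emph{adapted} if $E(f)$ contains no stratum, for every nonzero $f\in V$.

\begin{lemm}
A finite sequence of blow-ups of strata makes $X$ adapted.
\end{lemm}

\begin{proof}
We use the monomial hull of an ideal, as in~\cite{ATW}. Let $Z$ be a component of~$D_A$, and let $t_\alpha$, $\alpha\in A$, be equations of the~$D_\alpha$ at its generic point. Expand the elements of~$V$ as Laurent series in~$t$ over the function field of~$Z$. For a subspace $V'\neq0$, the monomials occurring in elements of~$V'$ generate a fractional ideal, with finitely many minimal generators~$t^{\mathbf e}$. Each $f\in V'$ is a sum $\sum u_{\mathbf e}t^{\mathbf e}$ with $u_{\mathbf e}\in\sO_{X,Z}$, and the residue of~$u_{\mathbf e}$ is a nonzero linear function of~$f$. So all the~$u_{\mathbf e}$ are units, unless $f$ lies in one of finitely many proper subspaces. By induction on $\dim V'$, there is a finite set $\mathscr E_Z\subset\Z^A$ such that each nonzero $f\in V$ is a sum $\sum u_{\mathbf e}t^{\mathbf e}$ over a subset of~$\mathscr E_Z$, with unit coefficients.

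A sum of ideals of divisors supported on the boundary becomes invertible after finitely many blow-ups of strata~\cite{Gow}. Apply this to the positive and negative parts of $\sum(e_\alpha-e'_\alpha)D_\alpha$, for all~$Z$ and all $\mathbf e,\mathbf e'\in\mathscr E_Z$. The resulting model is locally the pull-back of a toric modification by the smooth map~$(t_\alpha)$. Each of its strata~$Z'$ maps onto a stratum~$Z$. The generic fiber is birational to a torus, whose characters are the monomials invertible at~$Z'$.

At~$Z'$, one monomial in the expression of~$f$ divides all the others. The quotient of~$f$ by this monomial restricts to a nontrivial combination of distinct characters of the torus. It is thus a unit at~$Z'$, and $Z'\not\subset E(f)$.
\end{proof}

\subsubsection{Good places}
Choose a finite set of places $T\supset S$ outside which all our data have good reduction. These data include the action, the boundary, the metric, the sets~$\mathfrak u_v$, the fields~$F_\alpha$, and the groups~$M_A$ with their coordinates. We also require Lemma~\ref{lemm.polar} to hold outside~$T$ for the groups~$M_A$ and the pole orders of their maps~$\mu$.

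Let $v\notin T$. A point $y\in\mathfrak u_v\cap Y(F_v)$ has a vector $\bn(y)\in\N^\sB$ of intersection multiplicities with the boundary. The measure $\mm_v=\mathbf 1_v\,q_v^{-\sum\rho_\alpha n_\alpha}\abs\omega_v$ is the additive Haar measure on each residue disc of~$\mathfrak u_v$. Let $\mm_v(\bn)$ be the mass of the set of points with multiplicities~$\bn$, and let $(e_\alpha)$ be the standard basis. The Lang--Weil estimates give
\begin{equation}\label{eq.mass}
\mm_v(0)=1,\quad \mm_v(\bn)\ll q_v^{-\abs\bn},\quad \mm_v(e_\alpha)=r_{\alpha,v}q_v^{-1}+\mathrm O(q_v^{-3/2}),
\end{equation}
where $r_{\alpha,v}$ is the number of places of~$F_\alpha$ of degree one over~$v$. For $J\subset\sB$, put $\mathscr L_{J,v}(z)=\sum_{\bn\in\N^J}\mm_v(\bn)q_v^{-\langle\bn,z\rangle}$. For any finite set of places~$\Sigma$, it follows that
\begin{equation}\label{eq.euler}
\prod_{v\notin T\cup\Sigma}\mathscr L_{J,v}(z)=\psi_\Sigma(z)\prod_{\alpha\in J}\zeta_{F_\alpha}(1+z_\alpha),
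\end{equation}
where $\psi_\Sigma$ is an Euler product which converges absolutely and is $\mathrm O(C^{\#\Sigma})$ for $\Re z_\alpha\geq-1/4$.

\subsubsection{Charts}
Let $v\in T$ and $x_v\in\mathfrak u_v$, and let $\sA_v=\{\alpha\,;\,x_v\in D_\alpha\}$. Choose an affine neighborhood~$X_v$ of~$x_v$, defined over~$F$, in which these divisors have equations~$t_\alpha$ and which avoids the other ones. Complete the~$t_\alpha$ to analytic coordinates~$t$ centered at~$x_v$. A \emph{chart} is a small polydisc $\Omega_v\subset\mathfrak u_v$ in these coordinates. On it,
\begin{equation}\label{eq.chart}
\abs\omega_v=\jmath_v\prod_{\alpha\in\sA_v}\abs{t_\alpha}_v^{-\rho_\alpha}\dd t,\qquad H_v=\kappa_v\prod_{\alpha\in\sA_v}\abs{t_\alpha}_v^{-\lambda_\alpha}.
\end{equation}
Here $\jmath_v>0$ is smooth and $\kappa_v>0$ is H\"older continuous; both are constant if $v$ is finite. We put $\mm_v=\mathrm dt/\prod_{\alpha\in\sA_v}\abs{t_\alpha}_v$.

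\subsubsection{Measures}\label{sss.measures}
We follow the construction of~\cite{CLT10}. For real $s>a$, let $\tau_v(s)=\mathbf 1_vH_v^{-s}\abs\omega_v$, a measure on~$X(F_v)$ of mass $\abs{\tau_v(s)}$. For $v\notin S$ it remains finite at $s=a$. By~\eqref{eq.euler}, the limit
\[ c^S=\lim_{s\to a}(s-a)^{b_0}\prod_{v\notin S}\abs{\tau_v(s)} \]
exists and is positive. For $v\in S$, \eqref{eq.chart} shows that $(s-a)^{b_v}\tau_v(s)$ converges weakly to a sum of nonzero measures~$\tau_{v,A}$ on the disjoint manifolds $D_A(F_v)$, $A\in\mathscr C_v$. In a chart, $\tau_{v,A}$ is obtained from $\tau_v(a)$ by replacing $\abs{t_\alpha}_v^{-1}\dd t_\alpha$, for $\alpha\in A$, by the mass $\lim_{z\to0}z\int_{\abs t_v\leq1}\abs t_v^{\lambda_\alpha z-1}\dd t$ at the origin.

In particular, $a$ is the abscissa of convergence of $\int_{Y(\AD_F)}\mathbf 1H^{-s}$, and $b_0$ and the~$b_v$ are the orders of growth of its factors. These numbers do not change under equivariant blow-ups. \emph{From now on, we assume that $X$ is adapted.}

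For $\bA=(A_v)\in\prod_{v\in S}\mathscr C_v$, let $M_\bA$ be the group attached to the set $\sA_0\cup\bigcup A_v$, and let
\[ \tau_\bA=c^S\prod_{v\notin S}\frac{\tau_v(a)}{\abs{\tau_v(a)}}\prod_{v\in S}\tau_{v,A_v}. \]
The projection to $G/M_\bA$ is defined $\tau_\bA$-almost everywhere. The probabilities that it is not integral at~$v$ have a finite sum, by~\eqref{eq.mass}. So $\tau_\bA$ has an image~$\nu$ on $(G/M_\bA)(\AD_F)$.

The ratio $H_v(gx)/H_v(x)$ extends continuously to $G(F_v)\times X(F_v)$, and an open subgroup of the finite adelic points preserves $\mathbf 1$ and~$H$. Hence $g_*\nu$ lies between $(1\pm\mathrm o(1))\nu$ as $g\to1$. The same holds for the convolutions of~$\nu$ with an approximate identity, whose continuous densities therefore converge locally uniformly. Thus $\nu$ has a continuous density~$\vartheta_\bA$ with respect to the Tamagawa measure, and
\begin{equation}\label{eq.density}
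\vartheta_\bA(gy)=(1+\mathrm o(1))\,\vartheta_\bA(y)\quad\text{as $g\to1$, uniformly in $y$.}
\end{equation}
We define
\begin{equation}\label{eq.Theta}
\Theta=\sum_\bA\ \sum_{y\in(G/M_\bA)(F)}\vartheta_\bA(y).
\end{equation}
The inner sum is a sum of volumes of fibers, as in~\cite{BT}, but the fibration depends on the face~$\bA$. When $M_\bA=G$, it is the mass of~$\tau_\bA$.

\subsection{Boxes}

Write each $\mathbf 1_v$, for $v\in T$, as a finite sum of nonnegative smooth functions supported inside charts. We fix one term~$\theta_v$ for each~$v$ and put $\theta=\prod\theta_v$. In the estimates, the archimedean factor of~$\theta$ may be any function supported in a fixed compact subset of the interior of the charts.

Let $\sI$ be the disjoint union of~$\sB$ (the \emph{global} indices) and of the set of pairs $(\alpha,v)$ with $v\in T$ and $\alpha\in\sA_v$ (the \emph{local} indices). Let $y\in Y(\AD_F)$ satisfy $\mathbf 1(y)=1$ and $y_v\in\Omega_v$ for $v\in T$. We define $h(y)\in\R_{\geq0}^\sI$ by
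\[ h_\alpha(y)=\sum_{v\notin T}n_\alpha(y_v)\log q_v,\qquad h_{\alpha,v}(y)=-\log\abs{t_\alpha(y_v)}_v. \]
For $i=(\alpha,v)$, we write $t_i$ for the coordinate~$t_\alpha$ on~$\Omega_v$, and we put $\lambda_i=\lambda_\alpha$ and $\sigma_i=\rho_\alpha-1$. With $\kappa=\prod\kappa_v$, $\jmath=\prod\jmath_v$ and $\mm=\prod\mm_v$, we have
\[ H=\kappa\,e^{\langle\lambda,h\rangle},\qquad e^{-\langle\sigma,h\rangle}\dd y=\jmath\dd\mm. \]
One has $a\lambda_i\geq\sigma_i$ for all $i\in\sI$. Equality holds exactly when $i\in\sA_0$, or when $i=(\alpha,v)$ with $\alpha\in\sA_D$ critical, which forces $v\in S$. We call these indices critical; there are at most~$b$ of them.

Fix large constants $\ell$ and~$l$. For $u\in\R^\sI$, the \emph{box} $\mathrm B(u)$ is the set of points~$y$ as above with $\abs{h_i(y)-u_i}\leq\ell+1$ for all~$i$. For a smooth function~$W$ supported in $[-\ell,\ell]^\sI$, put
\[ \Phi_u=\theta\,\mathbf 1\,e^{-\langle\sigma,h\rangle}\,W(h-u),\qquad \sN(u;g)=\sum_{y\in Y(F)}\Phi_u(gy). \]
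The ratio $t_\alpha(gx)/t_\alpha(x)$ is regular and invertible near $\{1\}\times\Omega_v$. So there is a compact open subgroup~$K=\prod K_v$ of the finite adelic points, with $K_v=G(\fo_v)$ for $v\notin T$, which preserves all the~$\Phi_u$. Then $\sN(u;\cdot)$ is a function on the compact nilmanifold $\mathscr M=K\backslash[G]$.

For a function~$\phi$ on~$\mathscr M$ and $M\supset G_0$, let $\phi^M(g)=\int_{[M]}\phi(gx)\dd x$. This is a function on $(G/M)(\AD_F)$, hence on~$Y(\AD_F)$. Unfolding gives
\begin{equation}\label{eq.unfold}
\int_{\mathscr M}\sN(u;g)\phi(g)\dd g=\int_{Y(\AD_F)}\Phi_u\,\phi^{G_0}\dd y.
\end{equation}

\begin{lemm}\label{lemm.box}
Uniformly in~$u$, one has $\mm(\mathrm B(u))\ll1$, and $\norm{\sN(u;\cdot)}_{C^j}\ll\norm\theta_{C^j}\norm W_{C^j}$ for $j=0,1$.
\end{lemm}

\begin{proof}
The places of~$T$ contribute a bounded factor to $\mm(\mathrm B(u))$. For the other places, take a smooth compactly supported majorant~$W_1$ of the cube in~$\R^\sB$. Put $\hat W_1(z)=\int W_1(x)e^{\langle z,x\rangle}\dd x$. By Laplace inversion,
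\[ \int W_1(h-u)\prod_{v\notin T}\mathrm d\mm_v=\int\hat W_1(z)e^{\langle z,u\rangle}\prod_{v\notin T}\mathscr L_{\sB,v}(z)\prod_{\alpha\in\sB}\frac{\mathrm dz_\alpha}{2\pi\mathrm i}. \]
Applying $\prod\partial/\partial u_\alpha$ removes the poles in~\eqref{eq.euler}. Moving the contours, we see that this derivative is $\mathrm O(e^{-\sum u_\alpha/4})$. The function vanishes when some~$u_\alpha$ is very negative, so it is bounded.

A fixed neighborhood of~$1$ in~$G(\AD_F)$ maps the support of~$\Phi_u$ into~$\mathrm B(u)$. Averaging over it and unfolding, we find that the number of $y\in Y(F)$ with $gy$ in this support is $\ll\operatorname{vol}\mathrm B(u)\ll e^{\langle\sigma,u\rangle}$. This settles $j=0$. The vector fields of $\operatorname{Lie}(G)$ are tangent to the boundary, so that the derivatives of~$h$ along them are bounded. This settles $j=1$.
\end{proof}

\subsection{Averages over boxes}

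Call an index \emph{discrete} if it is of the form $(\alpha,v)$ with $v$ finite, and \emph{continuous} otherwise. In these two cases, respectively, we set
\begin{align*}
\Delta_i\sN(u)&=\sN(u)-\sN(u-e_i\log q_v), & \zeta_i(z)&=(1-q_v^{-z})^{-1};\\
\Delta_i\sN(u)&=\partial\sN/\partial u_i, & \zeta_i(z)&=1/z.
\end{align*}
Applying~$\Delta_i$ to~$\sN$ amounts to changing~$W$.

Let $I\subset\sI$ be nonempty. Let $\bar I$ be its image in~$\sA$, and $M=M_{\bar I}$, with its maps $\varsigma$ and~$\mu$. We consider boxes whose large sides are indexed by~$I$:
\begin{equation}\label{eq.sep}
Q\leq e^{u_i}\leq Q^R\quad(i\in I),\qquad e^{u_j}\leq Q^\eps\quad(j\notin I).
\end{equation}

\begin{prop}\label{prop.average}
For every $R\geq1$ there is $\eps\in(0,1)$ with the following property. If $Q\geq 1$ and \eqref{eq.sep} holds, and if $\norm\phi_{C^1}$, $\norm\theta_{C^1}$ and $\norm W_{C^l}$ are at most~$1$, then
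\begin{align}
\int\Phi_u\,(\phi^{G_0}-\phi^M)\dd y&\ll Q^{-\eps},\label{eq.A}\\
\Delta_i\int\Phi_u\,\phi^M\dd y&\ll Q^{-\eps}\qquad(i\in I).\label{eq.B}
\end{align}
\end{prop}

The proof occupies the rest of this subsection. We may take $\eps$ small and $Q$ large. The letters $c$ and~$C$ denote positive constants which may depend on~$R$, but not on $\eps$ or~$Q$.

\subsubsection{The base of the fibration}
The coordinates of~$\varsigma$ have no pole along~$D_\alpha$ for $\alpha\in\bar I$. For $y\in\mathrm B(u)$, they are therefore $\mathrm O(Q^{C\eps})$ at the places of~$T$, as are their derivatives in the charts, and they have a common denominator $\mathrm O(Q^{C\eps})$. This has two consequences.
\begin{enumerate}
\item[(a)] The function $\phi_y(x)=\phi(\varsigma(y)x)$ on~$[M]$ has level and $C^1$-norm $\mathrm O(Q^{C\eps})$. Its mean is $\phi^M(y)$.
\item[(b)] If $y'$ is obtained from~$y$ by multiplying the coordinates~$t_i$, $i\in I$, by bounded factors, then $\varsigma(y')\varsigma(y)^{-1}$ lies in~$K$ at the finite places, and is within $\mathrm O(Q^{-1/4})$ of~$1$ at infinity.
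\end{enumerate}

\subsubsection{Polynomial orbits through a point}
We move $y\in\mathrm B(u)$ by means of independent variables in~$\sF$: one variable~$w_i$ for each local index $i\in I$, one variable~$w_0$, and variables $w'_j$ for $n<j\leq\dim G$.

\emph{Places in~$T$.} Choose $\varrho_v\in F_v$ with $\abs{\varrho_v}_v\asymp Q^{-1/4}$. Define $y_v(w)$ by replacing $t_i$ by $t_i(1+\varrho_vw_{i,v})$ for all $i=(\alpha,v)\in I$. This preserves~$\mm$ and changes $\theta\jmath W(h-u)$ by $\mathrm O(Q^{-c})$. By Cauchy's inequalities, the Taylor coefficients of degree~$j$ of $\log\mu(y_v(w))$ have modulus $\mathrm O(C^jQ^{C-j/4})$. Let $\log P_v$ be its Taylor polynomial of degree~$d$. If $d$ is large in terms of~$R$, then (b) shows that
\[ \varsigma(y_v(w))\,\mu(y_v(w))=k\,\varsigma(y_v)P_v(w), \]
where $k\in K_v$ for finite~$v$, and $k=1+\mathrm O(Q^{-c})$ for archimedean~$v$. If $\chi$ is trivial on~$G_0$, the coefficient of~$w_i$ in $\chi\circ P_v$ is
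\begin{equation}\label{eq.coef}
\varrho_v\,(t_i\,\partial f_\chi/\partial t_i)(y_v).
\end{equation}

\emph{Places outside~$T$.} Call~$v$ \emph{mobile} if $\bn(y_v)=e_\alpha$ for a global index $\alpha\in I$. On each residue disc which meets only~$D_\alpha$, fix formal coordinates $(t,x')$ over~$\fo_v$, with $t$ an equation of~$D_\alpha$. At a mobile place, keep~$x'$ fixed and let $y_v(w)=(\varpi_v/w_{0,v},x')$, for $w_{0,v}\in\fo_v^*$. Averaging over~$w_{0,v}$ preserves $\mm_v$ and~$h$. Lemma~\ref{lemm.polar} gives $\mu(t,x')=k(t)P(1/t)$, and $\varsigma$ is integral on the whole disc. Hence
\[ \varsigma(y_v(w))\,\mu(y_v(w))\in K_v\,\varsigma(y_v)P(w_{0,v}/\varpi_v). \]
The mean over~$\fo_v^*$ equals $q_v/(q_v-1)$ times the mean over~$\fo_v$, minus $1/(q_v-1)$ times the mean over~$\varpi_v\fo_v$. Expand the product of these identities over the mobile places. The terms are indexed by the set~$\Sigma$ of places where the second mean is chosen. Their coefficients $c(y,\Sigma)$ satisfy
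\[ \sum_\Sigma c(y,\Sigma)=1,\qquad\sum_\Sigma\abs{c(y,\Sigma)}=\prod_{v\text{ mobile}}\frac{q_v+1}{q_v-1}\ll(\log Q)^C. \]
Put $P_v=P(w_0)$ for $v\in\Sigma$, and $P_v=P(w_0/\varpi_v)$ at the other mobile places. At the remaining places outside~$T$, let $P_v$ be the constant~$\mu(y_v)$.

\emph{The stabilizer.} For any integer $N\geq1$, the map $\gamma(w')=\prod_{j>n}\exp(Nw'_j\xi_j)$ sends the measure on a power of~$\sF$ to the Haar measure of~$[G_0]$. Indeed, its image is a fundamental domain.

The product $P_{y,\Sigma}=(P_v)_v\cdot\gamma$ is a polynomial map to~$M(\AD_F)$, of degree bounded in terms of~$R$. We have shown that
\begin{multline}\label{eq.orbits}
\int\Phi_u\phi^{G_0}\dd y\\
=\int\Phi_u(y)\sum_\Sigma c(y,\Sigma)\int_{\sF^r}\phi_y(P_{y,\Sigma}(w))\dd w\dd y+\mathrm O(Q^{-c}).
\end{multline}

\subsubsection{Exceptional orbits}\label{sss.exc}
Let $\Pi\geq2$ exceed the bounds in~(a). We apply Proposition~\ref{prop.GT} to each inner integral in~\eqref{eq.orbits}, with the lattice of characters whose differential maps all~$\xi_j\in\mathfrak m$ to~$\fo_F$. Either the integral is within~$\Pi^{-1}$ of~$\phi^M(y)$, or the conclusion of that proposition holds for one of $\mathrm O(\Pi^C)$ characters~$\chi$. In the second case we call $(y,\Sigma)$ \emph{exceptional} for~$\chi$. The coefficient of~$w'_j$ is $N\,\mathrm d\chi(\xi_j)$. Taking $N$ large in terms of~$\Pi$, we force $\chi$ to be trivial on~$G_0$.

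Fix such a~$\chi$. We claim that the exceptional pairs with $y\in\mathrm B(u)$ have mass
\begin{equation}\label{eq.exc}
\ll\Pi^CQ^{C\eps-c}
\end{equation}
for the measure $\abs{c(y,\Sigma)}\dd\mm(y)$. The numbers $d_\beta=d_\beta(f_\chi)$ take finitely many values. By Lemma~\ref{lemm.pole}, $d_\alpha>0$ for some $\alpha\in\bar I$. There are two cases.

\emph{A local index $(\alpha,v)$ lies in~$I$.} Write $f_\chi=\upsilon\prod_{\beta\in\sA_v}t_\beta^{-d_\beta}$. Then $\upsilon$ lies in a fixed finitely generated subgroup of $\sO(X_v)$ and has norm $\mathrm O(\Pi^C)$. For an exceptional pair, \eqref{eq.coef} gives
\[ \abs{t_\alpha\,\partial\upsilon/\partial t_\alpha-d_\alpha\upsilon}_v\ll\Pi^CQ^{1/4}\abs{t_\alpha}_v\ll\Pi^CQ^{-3/4}. \]
Let $y^0$ be obtained from~$y_v$ by setting $t_\beta=0$ for all $(\beta,v)\in I$. These coordinates have modulus $\mathrm O(1/Q)$, so that $\abs{\upsilon(y^0)}_v\ll\Pi^CQ^{-3/4}$. The points~$y^0$ fill a polydisc in a stratum. \emph{Since $X$ is adapted}, $\upsilon$ does not vanish identically on this stratum. On the box, the distribution of~$y^0$ under~$\mm$ has density $\mathrm O(Q^{C\eps})$. Now \eqref{eq.exc} follows from Lemma~\ref{lemm.sublevel}.

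\emph{The global index~$\alpha$ lies in~$I$.} View~$f_\chi$ as a section of $\sO(\sum d_\beta D_\beta)$, and let $\mathsf s\neq0$ be its restriction to the model of~$D_\alpha$. This restriction lies in a fixed finitely generated group and has norm $\mathrm O(\Pi^C)$. So it can vanish on a whole component of the fiber at~$v$ only if $v$ divides a certain positive integer $N_\chi\ll\Pi^C$. At any other place, it has $\mathrm O(q_v^{n-2})$ zeros in $D_\alpha(k_v)$.

Suppose that $\bn(y_v)=e_\alpha$, that $v\notin\Sigma$, and that $\mathsf s$ does not vanish at the reduction of~$y_v$. The series $f_\chi(t,x')$ and $\chi(P(1/t))$ have the same polar part. Hence the coefficient of $w_0^{d_\alpha}$ in $\chi\circ P_v$ has valuation~$-d_\alpha$, and the pair is not exceptional. For $v\nmid N_\chi$, the local choices with $\bn(y_v)=e_\alpha$ which remain available thus have mass $\mathrm O(q_v^{-2})$.

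On the box, one has $Q^{-1/4}\exp(h_\alpha/4-\sum_{\beta\in\sB}h_\beta/\log Q)\gg1$. Insert this factor and drop the conditions on the global~$h_\beta$. By~\eqref{eq.mass}, the exceptional mass is
\[ \ll Q^{-1/4}\prod_{v\mid N_\chi}C\prod_{v}\big(1+Cq_v^{-1-1/\log Q}+Cq_v^{-3/2}\big)\ll Q^{-1/4}\Pi^C(\log Q)^C. \]
This proves~\eqref{eq.exc}.

Summing over~$\chi$, we bound the left side of~\eqref{eq.A} by a multiple of $\Pi^{-1}(\log Q)^C+\Pi^CQ^{C\eps-c}$. Take for~$\Pi$ a small power of~$Q$, and then take $\eps$ smaller still. This proves~\eqref{eq.A}.

\subsubsection{Variation of the box}
We prove~\eqref{eq.B}. The integral equals $\int\theta\jmath\,\phi^M\,W(h-u)\dd\mm$, and $\phi^M(y)=\phi^M(\varsigma(y))$.

Let $i\in I$ be local. Dilating~$t_i$ preserves~$\mm$ and translates~$h_i$. If $i$ is discrete, then by~(b), multiplication of~$t_i$ by~$\varpi_v$ leaves $\theta\jmath\phi^M$ unchanged, so the left side of~\eqref{eq.B} vanishes. If $i$ is archimedean, integrate by parts along the real dilations of~$t_i$. The derivative of $\theta\jmath\phi^M$ in this direction is $\mathrm O(Q^{C\eps-1/2})$, as required.

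Let $\alpha\in J=I\cap\sB$. For a point~$y$, let $\Sigma$ now denote the set of places $v\notin T$ at which $\bn(y_v)\notin\N^J$. On the box, $\prod_{v\in\Sigma}q_v\ll Q^{C\eps}$. Outside $T\cup\Sigma$ one has $\varsigma(y_v)\in K_v$, so that $\phi^M(y)$ depends only on the components of~$y$ in $T\cup\Sigma$. Fix $\Sigma$ and these components, and let $h^\Sigma$ be the contribution of~$\Sigma$ to $(h_\beta)_{\beta\in J}$. The integral of $\partial W(h-u)/\partial u_\alpha$ over the other components is
\[ \int z_\alpha\hat W_J(z)\,e^{\langle z,u_J-h^\Sigma\rangle}\prod_{v\notin T\cup\Sigma}\mathscr L_{J,v}(z)\prod_{\beta\in J}\frac{\mathrm dz_\beta}{2\pi\mathrm i}, \]
where $\hat W_J$ is the Laplace transform in the variables of~$J$. By~\eqref{eq.euler}, we may integrate over $\Re z_\alpha=-1/4$ and $\Re z_\beta=1/\log Q$ for $\beta\neq\alpha$. The result is $\mathrm O\big(C^{\#\Sigma}e^{h^\Sigma_\alpha/4}Q^{-1/4}(\log Q)^C\big)$. By~\eqref{eq.mass}, the integral of $e^{h_\alpha^\Sigma/4}$ over the places of~$\Sigma$ is at most $C^{\#\Sigma}$. Finally, $\sum_\Sigma C^{\#\Sigma}\ll Q^{C\eps}$. This proves~\eqref{eq.B} and Proposition~\ref{prop.average}.\qed

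\subsection{The height zeta function}

\subsubsection{Meromorphic continuation}
Fix a H\"older exponent for the metric, and let $\norm\theta$ be the corresponding norm. By Lemma~\ref{lemm.box}, the series
\[ \mathscr Z(\theta,z;g)=\sum_{y\in Y(F)}\big(\theta\,\mathbf 1\,e^{-\langle\sigma+z,h\rangle}\big)(gy) \]
converges absolutely when all $\Re z_i>0$.

\begin{prop}\label{prop.zeta}
For some $\delta>0$, the function $\mathscr Z(\theta,z;g)\prod_{i\in\sI}\zeta_i(z_i)^{-1}$ extends holomorphically to the domain $\Re z_i>-\delta$. It is linear in~$\theta$, continuous in~$(z,g)$, and $\mathrm O(\norm\theta(1+\norm z)^C)$ when $\Re z$ is bounded.
\end{prop}

\begin{proof}
Let $\Delta=\prod_{i\in\sI}\Delta_i$, and let $u_{(1)}\geq u_{(2)}\geq\cdots$ be the coordinates of~$u$. For $W$ supported in $[-1,1]^\sI$, we first prove that
\begin{equation}\label{eq.decay}
\Delta\sN(u;g)\ll\norm\theta\,\norm W_{C^{l+\#\sI}}\,e^{-cu_{(1)}}.
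\end{equation}
We may assume that $u_{(1)}$ is large. Let $\eps(R)$ be given by Proposition~\ref{prop.average}, and put $R_1=1$ and $R_{k+1}=R_k/\eps(R_k)$. Let $k$ be the first index such that $u_{(k+1)}\leq\eps(R_k)u_{(k)}$, or $k=\#\sI$ if there is none. Then \eqref{eq.sep} holds for the set~$I$ of the $k$ largest coordinates, with $R=R_k$ and $Q=e^{u_{(k)}}\geq e^{u_{(1)}/R_k}$.

Normalize~$W$, and suppose first that $\norm\theta_{C^1}\leq1$. By \eqref{eq.unfold}, \eqref{eq.A} and~\eqref{eq.B},
\[ \int_{\mathscr M}\Delta\sN(u;g)\,\phi(g)\dd g\ll e^{-cu_{(1)}}\norm\phi_{C^1}. \]
Take for~$\phi$ the complex conjugate of $\Delta\sN(u;\cdot)$, whose $C^1$-norm is bounded by Lemma~\ref{lemm.box}. A function with bounded $C^1$-norm satisfies $\sup\abs\phi^{2+\dim\mathscr M}\ll\int\abs\phi^2$. This gives~\eqref{eq.decay} with $\norm\theta_{C^1}$ in place of~$\norm\theta$. For H\"older~$\theta$, mollify at scale $e^{-cu_{(1)}/2}$ and bound the remainder by Lemma~\ref{lemm.box} with $j=0$. This yields~\eqref{eq.decay} with a smaller~$c$.

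Now fix a smooth~$W_0$ of integral~$1$ on $[-1,1]^\sI$, and take $W(x)=W_0(x)e^{-\langle z,x\rangle}$. For $\Re z_i>0$, we have
\begin{equation}\label{eq.laplace}
\mathscr Z(\theta,z;g)=\int\sN(u;g)\,e^{-\langle z,u\rangle}\dd u.
\end{equation}
Dividing by $\prod\zeta_i(z_i)$ replaces $\sN$ by~$\Delta\sN$. The integrand vanishes if some $u_i<-\ell$, so \eqref{eq.decay} gives the proposition.
\end{proof}

The contribution of our charts to $\Zeta(s;g)$ is $\mathscr Z(\theta\kappa^{-s},s\lambda-\sigma;g)$. After decreasing~$\delta$, it therefore has the form
\begin{equation}\label{eq.polar}
\psi(s;g)\prod_{i\text{ critical}}\zeta_i\big(\lambda_i(s-a)\big),
\end{equation}
where $\psi$ is holomorphic for $\Re s>a-\delta$, with polynomial growth in vertical strips.

\subsubsection{The leading pole}
By~\eqref{eq.polar}, the function $(s-a)^b\Zeta(s;g)$ tends to a continuous function $\Theta(g)$ as $s\to a$, uniformly on~$\mathscr M$.

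\begin{prop}\label{prop.leading}
One has $\Theta(1)=\Theta$, and $0<\Theta<\infty$.
\end{prop}

\begin{proof}
Only the charts with $b$ critical indices contribute. For such a chart, let $I$ be the set of critical indices. It determines a family~$\bA$, the only one for which the chart meets the support of~$\tau_\bA$, and $M_{\bar I}=M_\bA$. Let $\phi$ be a smooth function on~$\mathscr M$. As in~\eqref{eq.laplace},
\[ \int\theta\,\mathbf 1H^{-s}(\phi^{G_0}-\phi^{M_\bA})\dd y=\int\mathscr E_s(u)e^{-\langle s\lambda-\sigma,u\rangle}\dd u, \]
where $\mathscr E_s(u)$ is the integral~\eqref{eq.A} for the amplitude $\theta\kappa^{-s}$. Multiply by $(s-a)^b$, and put $u_i=u'_i/(s-a)$ for $i\in I$. The function~$\mathscr E_s$ is bounded. For fixed $u'_i>0$ and fixed $u_j$, $j\notin I$, it tends to~$0$ as $s\to a$; this follows from~\eqref{eq.A}, after uniform approximation of the amplitude by smooth ones. By dominated convergence, we may replace $\phi^{G_0}$ by~$\phi^{M_\bA}$ in the limit.

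Outside a set of arbitrarily small measure, uniformly in~$s$, the bounded function $\phi^{M_\bA}$ depends on finitely many places and is continuous. So Section~\ref{sss.measures} applies. Summing over the charts and unfolding, we obtain
\[ \int_{\mathscr M}\Theta(g)\phi(g)\dd g=\sum_\bA\int\phi^{M_\bA}\dd\tau_\bA=\int_{\mathscr M}\phi(g)\sum_\bA\sum_{y}\vartheta_\bA(gy)\dd g, \]
where $y$ runs over $(G/M_\bA)(F)$. The last sum is finite for almost all~$g$. By~\eqref{eq.density}, it is finite everywhere and continuous. It is thus equal to~$\Theta(g)$ for all~$g$.

Taking $\phi=1$ shows that $\Theta(g)>0$ for some~$g$, which we may choose in~$G(F_\infty)$. Then $H(gy)\asymp H(y)$, so that $\Theta(1)>0$.
\end{proof}

\subsubsection{Asymptotic expansions}
We can now state the main theorem.

\begin{theo}\label{theo.main}
Let $Y$ be a homogeneous space of a unipotent group~$G$ over a number field, and let $X$, $U$, $S$, the big line bundle~$L$, its metric and the nonempty sets~$\mathfrak u_v$ be as in Section~\ref{sss.heights}. Let $\Theta>0$ be the constant~\eqref{eq.Theta}, computed on an adapted model. There is $\delta>0$ with the following properties.
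\begin{enumerate}
\item The series $\Zeta(s)$ converges for $\Re s>a$ and extends meromorphically to $\Re s>a-\delta$. Its poles lie on the line $\Re s=a$, and $\lim_{s\to a}(s-a)^b\Zeta(s)=\Theta$.
\item Let $\Psi$ be smooth with compact support in $[0,\infty)$. There are a polynomial~$P_\Psi$ of degree~$<b$, and smooth functions~$c_{p,j}$ having a multiple of~$\log p$ as a period, such that, with $t=\log B$,
\[ \sum_{y\in Y(F)}\mathbf 1(y)\Psi\Big(\frac{H(y)}B\Big)=B^a\Big(P_\Psi(t)+\sum_p\sum_{j<b_p}c_{p,j}(t)\,t^j\Big)+\mathrm O(B^{a-\delta}). \]
\item Assume that all $b_p$ vanish, as is the case when $S$ has no finite place. Then
\[ N(B)=B^aP(\log B)+\mathrm O(B^{a-\delta}), \]
where $P$ has degree $b-1$ and leading coefficient $\Theta/(a\,(b-1)!)$.
\item In all cases, $N(B)\asymp B^a(\log B)^{b-1}$. If $b_p<b$ for every~$p$, then
\[ N(B)\sim\frac{\Theta}{a\,(b-1)!}\,B^a(\log B)^{b-1}. \]
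If $\sum_pb_p<b$, the relative error is $\mathrm O(1/\log B)$.
\end{enumerate}
\end{theo}

\begin{proof}
Assertion~(1) follows from \eqref{eq.polar} and Proposition~\ref{prop.leading}. We decrease $\delta<a$ as needed.

For~(2), integrate $\tilde\Psi(s)\Zeta(s)B^s$, where $\tilde\Psi$ is the Mellin transform, and move the contour to $\Re s=a-\delta$. For a fixed integer~$m$, the poles other than~$a$ lie in the progressions $a+2\pi\mathrm i\Z/(m\log p)$ and have order at most~$b_p$. Two such progressions meet only at~$a$. More precisely, for distinct primes $p,p'$ and integers $(k,k')\neq(0,0)$, one has $\abs{k\log p-k'\log p'}\gg(\abs k+\abs{k'})^{-C}$ \cite[Theorem~3.1]{Bak}. By~\eqref{eq.polar} and Cauchy's formula, the polar coefficients of $\tilde\Psi\Zeta$ decrease rapidly. The residues along each progression thus sum to the stated periodic terms. The residue at~$a$ gives~$P_\Psi$, in which $t^{b-1}$ has coefficient $\Theta\tilde\Psi(a)/(b-1)!$.

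Bound the characteristic function of $[0,1]$ from above and below by cutoffs~$\Psi$ which differ from it on an interval of length~$\eta$ near~$1$. Then $\tilde\Psi(s)=1/s+\mathrm O(\eta)$ near~$a$, and the error in~(2) is $\mathrm O(\eta^{-C}B^{a-\delta})$. Taking for~$\eta$ a small negative power of~$B$ proves~(3). Letting $\eta$ tend slowly to~$0$ proves the equivalence in~(4). In all cases, the coefficient of~$t^{b-1}$ in~(2) is periodic with positive mean. This gives the upper bound in~(4), and the lower bound along a geometric progression, which suffices since $N$ is increasing.

It remains to prove the last assertion; by~(3), we may assume $b\geq2$. We use the following remark. The function $\zeta_i(\lambda_iz)$ is the Laplace transform of a multiple of Lebesgue measure on~$\R_{\geq0}$, or of the counting measure on an arithmetic progression. Let $\psi$ be holomorphic and $\mathrm O((1+\abs z)^{-2})$ on a strip around $\Re z=0$; its inverse transform decays exponentially. For $J\neq\emptyset$, the inverse transform of $\psi(z)\prod_{i\in J}\zeta_i(\lambda_iz)$ is then $\mathrm O((1+t)^{\#J-1})$ for $t\geq0$, and decays exponentially for $t<0$. If $J$ contains a continuous index, it equals $c\,t^{\#J-1}+\mathrm O(t^{\#J-2})$ for some constant~$c$.

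Charts with fewer than~$b$ critical indices contribute $\mathrm O(B^a(\log B)^{b-2})$ to~$N(B)$. Any other chart has a continuous critical index~$i_0$. Let $J$ be the set of the remaining ones, and write $\lambda_0=\lambda_{i_0}$. Insert the weight $W_1(h_{i_0}-r)$ in the series~\eqref{eq.polar}, where $W_1\geq0$ is smooth of integral~$1$ on $[-1,1]$, and $r\geq-1$. Write this weight as a Laplace integral, and move its contour past the pole given by Proposition~\ref{prop.zeta}. For $s=a+z$ and $\Re z$ small, the weighted series becomes
\[ \big(e^{-\lambda_0rz}\psi(z)+e^{-cr}\psi_r(z)\big)\prod_{i\in J}\zeta_i(\lambda_iz). \]
Here $\psi$ decreases rapidly, because it contains the factor $\hat W_1(-\lambda_0z)$, and $\psi_r$ has polynomial growth, uniformly in~$r$. Let $\beta$ be the inverse transform of $\psi\prod_J\zeta_i$. Use the cutoffs above with $\eta\asymp e^{-c'r}$, for a small $c'>0$. By positivity and by the remark, the weighted number of points of height~$\leq B$ is
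\[ \int_{-\infty}^{\log B}e^{at}\beta(t-\lambda_0r)\dd t+\mathrm O\big(e^{-c'r}B^a(\log B)^{b-2}\big). \]
Now integrate over~$r$. The function $\int_{-1}^\infty\beta(t-\lambda_0r)\dd r$ has Laplace transform $e^{\lambda_0z}\psi(z)\prod_{J\cup\{i_0\}}\zeta_i(\lambda_iz)$, so it equals $c\,t^{b-1}+\mathrm O(t^{b-2})$. This gives the required error term.
\end{proof}

For the log-anticanonical height, the constant is a single Tamagawa volume, as in~\cite{CLT12}. In the next statement, $X$ need not be adapted.

\begin{coro}\label{coro.anti}
Let $L=-(K_X+D)$. Then $a=1$, $b_0$ is the rank of $\Pic(U)$, $b_v-1$ is the dimension of the $F_v$-analytic Clemens complex of~$D$, and $\sum b_p<b$. Moreover,
\[ \Theta=\lim_{s\to1}(s-1)^b\int_{Y(\AD_F)}\mathbf 1(y)H(y)^{-s}\dd y. \]
\end{coro}

\begin{proof}
All visible indices are critical. If $b_0=0$, then $D=X\setminus Y$ and $b_v>0$ at the archimedean places. This proves the first assertions. For the last one, we show that $M_\bA=G$ on an adapted blow-up~$X'$, refining the argument on leading poles in~\cite[\S3.5]{CLT12}.

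If $M_\bA\neq G$, a nonzero character~$\chi$ of~$G$ is trivial on~$M_\bA$. It defines a function~$f$ with $f(gy)=\chi(g)+f(y)$, which is regular on~$U$. Fix $v\in S$. If $b_v=0$, then $U(F_v)$ is compact, which is absurd. Otherwise, let $Z'$ be a stratum of~$X'$ defined by~$A_v$ and having an $F_v$-point. Then $f$ is regular on the open part of~$Z'$, and is unbounded on its $F_v$-points.

A boundary component of~$X'$ with multiplicities~$m_\alpha$ in the pull-backs of the~$D_\alpha$ satisfies $\lambda-\rho+1=\sum_{\alpha\in\sB}m_\alpha$. Hence $Z'$ maps onto a component~$Z$ of some~$D_A$, with $A\subset\sA_D$ and $\#A\geq b_v$. By maximality, $\#A=b_v$, and no other component of~$D$ meets~$Z(F_v)$. Near any point of~$Z(F_v)$, the function~$f$ is thus a Laurent series in $(t_\alpha)_{\alpha\in A}$, with analytic coefficients. Its exponents lie in the dual of the cone of~$Z'$. Since this cone has dimension~$\#A$, the restriction of~$f$ to~$Z'$ is the constant term of the series. It is bounded by compactness of~$Z(F_v)$, a contradiction.
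\end{proof}

\begin{rema}
Let $G\subset\mathrm{GL}_m$ be unipotent over~$\Q$, and let $x\in\Z^m$ be a vector which it does not fix. For any norm on~$\R^m$, Theorem~\ref{theo.main} shows that the number of integer points of norm~$\leq B$ on the orbit of~$x$ is $B^aP(\log B)+\mathrm O(B^{a-\delta})$, with $P\neq0$.
\end{rema}

\section{Vector groups}

\subsection{An explicit half-plane}

Let $Y=G=\ga^n$, and let $X$ be adapted. Let $k\geq1$ bound the multiplicities, at all geometric points, of the divisors $E(f)|_Z$, where $f\neq0$ is a linear form over~$F$ and $Z$ is a stratum. Such a bound exists because these divisors have bounded degree. Let $a'<a$ be the infimum of the real numbers~$s$ such that $\lambda_\alpha s>\rho_\alpha-\frac12$ for all $\alpha\in\sB$, and
\[ \sum_{\alpha\in A}\max(0,\rho_\alpha-1-\lambda_\alpha s)<\frac1{k\,[F_v:\R]} \]
for all archimedean~$v$ and all~$A$ with $D_A(F_v)\neq\emptyset$.

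\begin{theo}\label{theo.vector}
Assume that $S$ has no finite place and that the metric is smooth. Then $\Zeta(s)$ extends meromorphically to $\Re s>a'$, with polynomial growth in vertical strips and with poles only at the points $\sigma_\alpha/\lambda_\alpha$. The smoothed count in Theorem~\ref{theo.main} is therefore the sum of the corresponding residues, up to $\mathrm O(B^{a'+\eps})$ for every $\eps>0$.
\end{theo}

\begin{proof}
As in~\cite{CLT12}, we expand $\Zeta(s;\cdot)$ in a Fourier series on the torus~$\mathscr M$. The coefficients are indexed by a lattice of linear forms~$f$. They are products of local integrals twisted by $\psi_v(f)$, where $\psi_v$ is the standard additive character. We write $\norm f$ for a norm of~$f$, increased by~$2$. Integration by parts along invariant vector fields gains any power of~$\norm f$, and replaces the amplitudes by other smooth ones, polynomial in~$s$. So it suffices to continue the factors with bounds polynomial in $\norm f$ and~$\abs s$. Write $d_\alpha=d_\alpha(f)$, with $d_\alpha=0$ if $f=0$.

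\emph{Finite places.} Suppose that $\lambda_\alpha\Re s\geq\rho_\alpha-\frac12+\eps$ for $\alpha\in\sB$. All local integrals converge absolutely and are bounded. Let $v\notin T$. The points with $\abs\bn\geq2$ contribute $\mathrm O(q_v^{-1-2\eps})$. On those with $\bn=e_\alpha$, the phase is trivial if $d_\alpha=0$. If $d_\alpha>0$, its mean over~$t$ is $\mathrm O(1/q_v)$ on each residue disc where the section~$\mathsf s$ of Section~\ref{sss.exc} does not vanish. The places where $\mathsf s$ vanishes on a whole component contribute a factor $\mathrm O(\norm f^C)$. By~\eqref{eq.mass}, the Euler product is thus a holomorphic function of size $\mathrm O(\norm f^C)$ times the product of the $\zeta_{F_\alpha}(1+\lambda_\alpha s-\rho_\alpha)$, over $\alpha\in\sB$ with $d_\alpha=0$.

\emph{Archimedean places.} Fix a chart at~$v$, let $d=[F_v:\R]$, and put
\[ \mathscr J(u)=\int\theta\jmath_v\,W(h-u)\,\psi_v(f)\dd\mm_v,\qquad \Xi=\exp\Big(\sum_{\alpha\in\sA_v}d_\alpha u_\alpha/d\Big). \]
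The substitution $t_\alpha=e^{-u_\alpha/d}t'_\alpha$ maps the box into a fixed compact set. It gives $f=\Xi f'$, where $f'=\upsilon\prod(t'_\alpha)^{-d_\alpha}$ has derivatives $\mathrm O(\norm f)$. We claim that $\mathscr J(u)\ll\norm f^C\Xi^{-1/k}$, for any amplitude which is bounded in~$C^1$ in the new coordinates.

Fix a large~$C_1$. There are $\Pi\in[\norm f,\norm f^C]$ and $A\subset\sA_v$ such that $e^{u_\alpha}\geq\Pi^{C_1}$ for $\alpha\in A$, and $e^{u_\alpha}\leq\Pi$ otherwise. The claim is trivial unless $d_\alpha>0$ for some $\alpha\in A$. The derivatives of order~$\leq k$ of $\upsilon|_{D_A}$, along fixed generating vector fields, have no common zero in~$X_v$. By the Nullstellensatz with degree bounds~\cite{Kol}, the constant~$1$ is a combination of them with coefficients of bounded degree. By Cramer's rule, these coefficients may be chosen $\mathrm O(\norm f^C)$. At each point of the box, some derivative of~$f'$ of order~$\leq k$ is therefore $\gg\Pi^{-C_0}$, with $C_0$ independent of~$C_1$. If this order is~$0$, we use instead
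\[ t'_\alpha\,\partial f'/\partial t'_\alpha=-d_\alpha f'+\mathrm O(\Pi^{1-C_1/2}). \]
So the real phase $\Tr f'$ has at each point a derivative $\gg\Pi^{-C_0}$, of order between $1$ and~$k$. Cut the domain into cubes of side~$\Pi^{-C}$. Van der Corput's lemma \cite[VIII.2]{Ste} bounds the integral on each of them by $\Pi^C\Xi^{-1/k}$. The claim follows.

Let $\alpha\in\sA_v$. If $e^{u_\alpha/d}\ll\Xi$, the claim gives $\partial\mathscr J/\partial u_\alpha\ll\norm f^Ce^{-u_\alpha/kd}$. Otherwise $d_\alpha=0$, and an integration by parts along the dilations of~$t_\alpha$ multiplies the size of the amplitude by $\mathrm O(\norm f\,\Xi e^{-u_\alpha/d})$, so the same bound holds. Hence $\Delta\mathscr J(u)\ll\norm f^C\exp(-\max u_\alpha/kd)$. As in~\eqref{eq.laplace}, the local integral multiplied by $\prod z_\alpha$, where $z_\alpha=\lambda_\alpha s-\rho_\alpha+1$, extends to the domain $\sum\max(0,-\Re z_\alpha)<1/kd$, with the required bounds.
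\end{proof}

\subsection{Examples}\label{sec.ex}

In these examples, $F=\Q$ and $U=G$. We denote by~$D_0$ the strict transform of the hyperplane at infinity.

\subsubsection{A rigid adjoint divisor with accumulating planes}
Let $G=\ga^3$, with coordinates $(x,y,z)$, and $S=\{\infty\}$. In the plane at infinity of~$\P^3$, blow up the point $x=y=0$, and then the conic $yz=x^2$. Let $D_2$ and~$D_1$ be the respective exceptional divisors, so that $\rho=(4,3,2)$. For $L=4D_0+2D_1+D_2$, we have $a=1$ and $b=2$. The divisor $K_X+D+L=D_0$ is rigid. Indeed, differentiating a nonconstant function on $X\setminus D_0$ would produce a nonzero linear form regular along~$D_1$, and there is none. With $R=\max(1,\abs x,\abs y,\abs z)$, the height of an integer point is comparable to
\[ \max(1,\abs x,\abs y)\,\max(R,\abs{yz-x^2})^2/R. \]
For fixed~$y$ and $1\leq x^2\leq z$, this is $\mathrm O(\abs xz)$. Each plane $y=m$, for $m\in\Z$, thus contains $\gg B\log B$ points of height~$\leq B$, a positive proportion of all points.

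This model is not adapted. Near $D_1\cap D_2$, the functions $t_1=1/x$, $t_2=x/z$ and $\eta=y-x^2/z$ are coordinates, and $y=\eta+t_2/t_1$. This linear form has a pole along~$D_1$, but it does not oscillate in the sector $\abs{t_2}\leq\abs{t_1}$. The description of the poles of local Fourier transforms in \cite[\S3.4]{CLT12} does not account for such sectors. By Corollary~\ref{coro.anti}, they do not affect the log-anticanonical main term.

\subsubsection{Periodic terms}
Let $X=\P^1$ with its usual height, and $S=\{\infty,p\}$. The fractions $x/p^j$ with $\abs x<p^j$ and $p\nmid x$ all have height~$p^j$. So $N(B)\asymp B\log B$ has jumps of size~$\gg B$. Thus assertion~(3) of Theorem~\ref{theo.main} fails without its hypothesis, and the error term in~(4) is optimal.

Next, blow up~$\P^2$ at the point of degree two $x^2+y^2=0$ at infinity, with exceptional divisor~$D_1$. Take $L=3D_0+D_1$ and $S=\{\infty,5\}$. Then $a=1$ and $b=b_5=1$. Choose $H_\infty=1$ on the unit disc, $H_p=1$ on~$\Z_p^2$ for $p\neq5$, and
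\[ H_5=\max(1,\abs{\xi_+}_5,\abs{\xi_-}_5)\,\max\big(1,\min(\abs{\xi_+}_5,\abs{\xi_-}_5)\big)^2, \]
where $\xi_\pm=x\pm y\sqrt{-1}$. The points $x+\mathrm iy$ of the unit disc with exact denominator $(2+\mathrm i)^j$ have height~$5^j$, and there are $\gg5^j$ of them. Hence $N(B)/B$ is bounded but has no limit.

\subsubsection{Optimality of the half-plane}
Let $k\geq3$ and $S=\{\infty\}$. Blow up~$\P^3$ along the smooth curve $yz^{k-1}=x^k+y^k$ at infinity, with exceptional divisor~$D_1$. This model is adapted, its multiplicities are at most~$k$, and $\rho=(4,3)$. Let $L=\lambda_0D_0+2D_1$ with $\lambda_0\geq3$, so that $a=1$. We show that, for some smooth metric, $\Zeta$ is singular at $s=1-1/2k$. For $\lambda_0=4$ this point is~$a'$, so Theorem~\ref{theo.vector} is optimal. For $\lambda_0=3$ the height is log-anticanonical, and Theorem~\ref{theo.main} can only hold with $\delta\leq1/2k$.

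Let $y/z=\gamma(x/z)$ be the branch of the curve at $(0:0:1)$; one has $\gamma(\xi)=\xi^k+\cdots$. Above this point, $1/z$, $\xi=x/z$ and $\eta=y-z\gamma(\xi)$ are coordinates on $X\setminus D_0$. Take two metrics which agree outside a small chart, and whose heights in it are $z^2$ and $z^2e^{\phi(\xi,\eta)}$ for large~$\abs z$. Here $\phi$ is smooth with small support. Let $\Psi\geq0$ be a cutoff equal to~$1$ near~$0$, and put
\[ w(\xi,\eta,\zeta)=\Psi(\zeta^2e^{\phi(\xi,\eta)})-\Psi(\zeta^2),\qquad B=Q^2. \]
Let $\hat w$ be the Fourier transform in~$\eta$. By Poisson summation in~$y$, the difference of the two smoothed counts is
\[ \sum_{m\in\Z}\sum_{x,z}\hat w(x/z,m,z/Q)\,e^{-2\pi\mathrm imz\gamma(x/z)}. \]
Only $\abs z\asymp Q$ occurs. The term $m=0$ is $c_0Q^2+\mathrm O(1)$, and the terms with $\abs m>Q^\eps$ are negligible. For the others, split the sum over~$x$ smoothly at $\abs\xi\asymp Q^{-\eps}$. The outer part is $\mathrm O(Q^{1/2+C\eps})$ by the second derivative test. In the inner part, the phase has a small derivative, so the sum equals the integral up to~$\mathrm O(1)$. Apply stationary phase at $\xi=0$, combine $z$ with~$-z$, and sum over~$z$. The total is $c_0Q^2+c_1Q^{2-1/k}+\mathrm O(Q^{2-1/k-c})$, where $c_1$ is a positive multiple of
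\[ \sum_{m\neq0}\abs m^{-1/k}\hat g(m),\qquad g(\eta)=e^{-(1-1/2k)\phi(0,\eta)}-1. \]
Choose $\phi$ so that $g$ is the convolution square of a small even bump function. Then $c_1>0$, and the difference of the two zeta functions has a pole at $1-1/2k$.

\end{document}
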